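\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The torsion bound for a bridge of two elliptic curves]
{A short proof of the torsion bound for limit linear series
on a curve bridged by two elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H10, 14H51}
\keywords{limit linear series, Brill-Noether locus, elliptic curve, torsion point}

\begin{abstract}
Join two general pointed curves by a chain of two elliptic curves, on each of
which the nodes differ by a torsion point of order $t$. Choi and Kim bounded
$t$ when the resulting curve has a limit linear series with negative
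Brill-Noether number. We prove their theorem by a single count. The bound
obtained is stronger: it does not depend on how the genus is divided between
the two ends, and it closes the gap between the known existence and
non-existence ranges for Brill-Noether number $-1$.
\end{abstract}

\maketitle

\section{Introduction}

In the moduli space $\mathcal M_g$ of smooth complex curves of genus $g$, the
curves with a $g^r_d$ form the Brill-Noether locus $\mathcal M^r_{g,d}$. It is
a proper subvariety when $\rho(g,r,d):=g-(r+1)(g-d+r)$ is negative. Two such
loci can be told apart by finding a stable curve which lies in exactly one of
their closures in $\overline{\mathcal M}_g$. For this purpose Kim \cite{SK} and
Choi and Kim \cite{CK} used {\it TCBE$(g_1,g_2;2,t)$ curves}. These are the
chains of smooth curves
\[
C=Y_1\cup_{p_1}E_1\cup_{q}E_2\cup_{p_2}Y_2,
\]
with nodes $p_1,q,p_2$ and genus $g=g_1+g_2+2$, in which for $i=1,2$
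\begin{itemize}
\item[$(i)$] the pointed curve $(Y_i,p_i)$ is general of genus $g_i\geq 2$,
\item[$(ii)$] $E_i$ has genus one and $p_i-q$ has order exactly $t$ in
$\operatorname{Pic}^0(E_i)$.
\end{itemize}

Kim \cite{SK} found a range of $t$ in which $C$ has a smoothable limit $g^r_d$.
The main theorem of Choi and Kim \cite[Theorem 3.3]{CK} goes in the opposite
direction:

\smallskip
{\it Suppose that $g_1\geq g_2$, $t\geq 4$ and $\rho:=\rho(g,r,d)<0$. A limit
$g^r_d$ can exist on $C$ only if
\begin{equation}\label{CKbound}
t<\begin{cases}
g-d+2r+(g_1-g_2)+\delta_{g_1,g_2} & \text{for }\rho=-1,\\[2pt]
\frac{2}{-\rho}\big(g-d+2r-2+(g_1-g_2)+\delta_{g_1,g_2}\big)
 & \text{for }\rho\leq -2,
\end{cases}
\end{equation}
where $\delta_{g_1,g_2}$ is $1$ if $g_1=g_2$ and $0$ otherwise.}
\smallskip

\noindent
From the two results they deduced that the Brill-Noether loci with $\rho=-2$
are distinct, up to Serre duality. Their proof of \eqref{CKbound} starts from
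the additivity of adjusted Brill-Noether numbers, with an error term for each
node and each vanishing order. These terms are followed through four lemmas and
a case analysis, and are finally absorbed by means of $t\geq 4$.

The purpose of this paper is to give a short proof. Theorem \ref{main} below
states the following:

\smallskip
{\it For arbitrary $g_1,g_2,t$, if $C$ has a limit $g^r_d$ with $\rho<0$, then}
\begin{equation}\label{newbound}
t\leq g-d+2r-1\qquad\text{\it and}\qquad
t\leq \frac{2}{-\rho}\,(g-d+2r-2).
\end{equation}

\noindent
We list $g-\rho$ pairs of integers and discard at most $g_1$ of them on account
of $Y_1$ and at most $g_2$ on account of $Y_2$. The remaining pairs, at least
$2-\rho$ in number, give two subsets of $\{1,\dots,g-d+2r\}$, each inside one
residue class modulo $t$. This forces $t$ to be small. The only result quoted
in the proof is the pointed Brill-Noether theorem of Eisenbud and Harris, on
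which \cite{CK} relies as well.

Our pairs are the boxes of an $(r+1)\times(g-d+r)$ rectangle, indexed by row
and diagonal, and the idea of counting them comes from earlier work on
tableaux. Tableaux on this rectangle were used by Edidin \cite{Edidin} and by
Cools, Draisma, Payne and Robeva \cite{CDPR}. That an elliptic component
accounts only for boxes on congruent diagonals is the principle behind
Pflueger's displacement of partitions \cite{Pf1,Pf2}. The closest work is that
of Teixidor i Bigas \cite[Section 1]{TiB}, who treats chains of $g$ elliptic
curves. She describes their limit linear series by signed fillings of the
rectangle, reduces these to positive fillings, and bounds the distances between
repeated entries by pushing the entries towards opposite corners. For one,
respectively two, doubled entries her estimate gives the numbers $g-d+2r-1$ and
$2(g-d+2r-2)$ of \eqref{newbound}, and the last step of our proof is the same
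observation about corners. What we add is that the count can be made on $C$
itself, straight from the inequalities which define a limit linear series.
There is no need to degenerate $Y_1$ and $Y_2$, to construct or classify
fillings, or to reduce to refined series.

Two consequences are recorded in Section 3:
\begin{enumerate}
\item the theorem of Choi and Kim holds, even without the hypothesis $t\geq 4$
(see Corollary \ref{corCK});
\item for $r\geq 2$ and $\rho=-1,-2$, the upper end of Kim's existence range is
optimal (see Corollary \ref{corsharp}). In \cite{CK} this was shown for
$\rho=-2$ and $g_1-g_2\in\{0,1\}$.
\end{enumerate}

\section{Preliminaries}

We fix notation, following \cite{EH1986}, and state one standard fact for each
kind of component of a TCBE$(g_1,g_2;2,t)$ curve.

A $g^r_d$ on a smooth curve $Y$ is a pair $L=(\mathcal L,V)$, where
$\mathcal L$ is a line bundle of degree $d$ and $V\subset H^0(Y,\mathcal L)$
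has dimension $r+1$. The orders of vanishing at $p\in Y$ of the nonzero
sections in $V$ are written $a^L_0(p)<\dots<a^L_r(p)$. A {\it limit} $g^r_d$ on
a curve of compact type consists of a $g^r_d$, denoted by $L_Y$, on every
component $Y$, such that
\begin{equation}\label{limit}
a_j^{L_Y}(p)+a_{r-j}^{L_Z}(p)\geq d\qquad (0\leq j\leq r)
\end{equation}
whenever two components $Y$ and $Z$ meet at $p$. Equality is not required, so
crude limit series are included. Every curve of compact type in
$\overline{\mathcal M}^r_{g,d}$ has a limit $g^r_d$ \cite[Section 2]{EH1986}.

We write $x_+:=\max\{x,0\}$. The generality of $(Y_i,p_i)$ is used only through
the next theorem.

\begin{Theorem}[{\cite[(1.2) Proposition]{EH1987}}]\label{pointed}
Every linear series $L=g^r_d$ on a general pointed curve $(Y,p)$ of genus $h$
satisfies
\[
\sum_{j=0}^r\big(a_j^L(p)-j+h-d+r\big)_+\leq h .
\]
\end{Theorem}

The following lemma is well known; see for instance \cite[Lemma 1.1]{TiB}.

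\begin{Lemma}\label{elliptic}
Let $L=(\mathcal L,V)$ be a $g^r_d$ on an elliptic curve $E$, and let
$x,y\in E$ be distinct points such that $x-y$ has order $t$. Then
$a^L_j(x)+a^L_{r-j}(y)\leq d$ for every $j$, and the numbers $a_j^L(x)$ for
which equality holds are congruent to each other modulo $t$.
\end{Lemma}

\begin{proof}
The sections vanishing to order at least $a_j^L(x)$ at $x$, and those vanishing
to order at least $a^L_{r-j}(y)$ at $y$, form subspaces of $V$ of dimensions
$r+1-j$ and $j+1$. Hence some nonzero section lies in both, which gives the
inequality. In case of equality this section has no other zeros, so
$\mathcal L(-dy)\simeq\mathcal O_E\big(a_j^L(x)\,(x-y)\big)$. This determines
$a^L_j(x)$ modulo $t$.
\end{proof}

\section{The torsion bound on a TCBE$(g_1,g_2;2,t)$ curve}

We now prove \eqref{newbound}, and then compare it with the results of
\cite{CK} and \cite{SK}.

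\begin{Theorem}\label{main}
Suppose that a TCBE$(g_1,g_2;2,t)$ curve of genus $g$ has a limit $g^r_d$ with
$\rho:=\rho(g,r,d)<0$, and put $N:=g-d+2r$. Then
\[
t\leq N-1\qquad\text{and}\qquad -\rho\, t\leq 2(N-2).
\]
\end{Theorem}

\begin{proof}
Put $k:=g-d+r$, so that $(r+1)k=g-\rho>0$ and $N=r+k$. We shift the vanishing
orders by the constant $c:=k-g_1=g_2-d+r+2$, setting for $0\leq j\leq r$
\[
u_j:=c+d-a_{r-j}^{L_{Y_1}}(p_1),\qquad
v_j:=c+a_j^{L_{E_2}}(q),\qquad
w_j:=c+a_j^{L_{Y_2}}(p_2).
\]
In this notation Theorem \ref{pointed}, applied to $Y_1$ (with $j$ replaced by
$r-j$) and to $Y_2$, reads
\begin{equation}\label{ends}
\sum_{j=0}^r(j+k-u_j)_+\leq g_1,\qquad
\sum_{j=0}^r(w_j-2-j)_+\leq g_2 .
\end{equation}
Using \eqref{limit} and Lemma \ref{elliptic} alternately along the chain, we
get
\[
u_j-c\ \leq\ a_j^{L_{E_1}}(p_1)\ \leq\ d-a_{r-j}^{L_{E_1}}(q)\ \leq\ v_j-c
\ \leq\ d-a_{r-j}^{L_{E_2}}(p_2)\ \leq\ w_j-c .
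\]
Thus $u_j\leq v_j\leq w_j$. Moreover, the equality case of Lemma
\ref{elliptic}, for $(E_1,p_1,q)$ and for $(E_2,q,p_2)$, shows that
\begin{equation}\label{classes}
\text{each of }\{v_j\mid u_j=v_j\}\text{ and }\{v_j\mid v_j=w_j\}
\text{ lies in one class modulo }t.
\end{equation}

Now consider the $g-\rho$ pairs of integers
\[
(j,n)\qquad\text{with}\qquad 0\leq j\leq r,\quad j<n\leq j+k .
\]
Discard those with $n>u_j$ and those with $n\leq w_j-2$. By \eqref{ends} there
are at most $g_1$ of the former and at most $g_2$ of the latter, so at least
$2-\rho$ pairs remain. A remaining pair satisfies
\[
v_j-1\leq w_j-1\leq n\leq u_j\leq v_j ,
\]
and is therefore of exactly one of the two types
\[
\text{(A)}\quad n=u_j=v_j,\qquad\qquad \text{(B)}\quad n+1=v_j=w_j .
\]
Let $A,B\subset\{1,\dots,N\}$ be the sets of values of $n$ among the remaining
pairs of type (A) and of type (B). Within a type $n$ determines $j$, because
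the $v_j$ are distinct. Hence
\[
|A|+|B|\geq 2-\rho\geq 3 .
\]
By \eqref{classes}, each of $A$ and $B$ lies in one class modulo $t$. One of
them has at least two elements, so $t\leq N-1$.

Finally, $n=1$ occurs only in the pair $(0,1)$, and $n=N$ only in the pair
$(r,N)$. So neither $1$ nor $N$ belongs to $A\cap B$. If $A$ and $B$ are both
nonempty, it follows that
\begin{align*}
-\rho\,t\leq(|A|-1)t+(|B|-1)t
&\leq(\max A+\max B)-(\min A+\min B)\\
&\leq(2N-1)-3=2(N-2).
\end{align*}
If one of them is empty, the other gives $(1-\rho)t\leq N-1$. Then
$0<-\rho\,t\leq N-2$, which is stronger than required.
\end{proof}

The main theorem of \cite{CK} follows at once.

\begin{Corollary}\label{corCK}
Let $C$ be a TCBE$(g_1,g_2;2,t)$ curve with $g_1\geq g_2$, and suppose that
$\rho(g,r,d)<0$. If $C$ has a limit $g^r_d$, in particular if
$[C]\in\overline{\mathcal M}^r_{g,d}$, then $t$ satisfies \eqref{CKbound}.
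\end{Corollary}

\begin{proof}
Since $g_1\geq g_2$, the integer $\varepsilon:=(g_1-g_2)+\delta_{g_1,g_2}$ is
positive. Theorem \ref{main} therefore gives both $t<N+\varepsilon$ and
$t<\frac{2}{-\rho}(N-2+\varepsilon)$.
\end{proof}

For the next corollary only, we quote Kim's existence theorem
\cite[Theorem 1.1]{SK}, in the form given in \cite[Corollary 3.4(1)]{CK}: if
$g_1\geq g_2$, $r\geq 2$, $\rho=\rho(g,r,d)\in\{-1,-2\}$ and
\[
r+3+(g_1-g_2)\leq t\leq g-d+2r+\rho ,
\]
then a TCBE$(g_1,g_2;2,t)$ curve has a smoothable limit $g^r_d$, and so lies in
$\overline{\mathcal M}^r_{g,d}$.

\begin{Corollary}\label{corsharp}
Assume that $g_1\geq g_2$, $r\geq 2$, $\rho=\rho(g,r,d)\in\{-1,-2\}$ and
$t\geq r+3+(g_1-g_2)$. Then a TCBE$(g_1,g_2;2,t)$ curve lies in
$\overline{\mathcal M}^r_{g,d}$ if and only if $t\leq g-d+2r+\rho$.
\end{Corollary}

\begin{proof}
Sufficiency is Kim's theorem. Necessity is the first inequality of Theorem
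\ref{main} when $\rho=-1$, and the second when $\rho=-2$.
\end{proof}

We close with the case of genus $34$, which was examined in
\cite[Example 3.8]{CK}.

\begin{Example}
For any $g_1,g_2$ with $g_1+g_2=32$, Theorem \ref{main} gives the following
necessary conditions for a limit series on a TCBE$(g_1,g_2;2,t)$ curve.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\hline
\text{series} & g^1_{17} & g^2_{24} & g^3_{28} & g^4_{31} & g^5_{33}\\ \hline
\rho & -2 & -2 & -2 & -1 & -2\\ \hline
\text{condition} & t\leq 17 & t\leq 12 & t\leq 10 & t\leq 10 & t\leq 9\\ \hline
\end{array}
\]
In particular a TCBE$(16,16;2,11)$ curve lies outside the divisor
$\overline{\mathcal M}^4_{34,31}$, a case which \eqref{CKbound} leaves open.

To see the count at work, take $g_1=g_2=16$ and $t=17$. The pencils $|17p_i|$
on $Y_i$, together with the pencils on $E_i$ spanned by $17p_i$ and $17q$, form
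a limit $g^1_{17}$. Here $N=19$ and
$(u_0,u_1)=(v_0,v_1)=(w_0,w_1)=(2,19)$. Four of the $36$ pairs remain, with
$A=\{2,19\}$ and $B=\{1,18\}$, and equality holds in $-\rho\,t\leq 2(N-2)$.
\end{Example}

\end{document}
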